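# Splitting of the Tricritical Point in the Bose-Hubbard Model with Staggered Magnetic Flux

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the quantum fluids that border the Mott insulator when bosons move on a square lattice with flux $\pm\pi/2$, staggered along one axis. Cluster mean field theory has predicted that the plane wave, stripe and Mott phases meet at one point [Yao and Zhang, arXiv:1402.3366]. We find that the plane wave and the stripe are instead separated by a fluid that occupies one band minimum and has unequal sublattice densities. For the full quantum model in the thermodynamic limit, we prove an asymptotically exact formula for the response to symmetry-breaking potentials at low doping. It holds next to the vacuum for every repulsion, and next to every Mott lobe in the strong coupling limit. The imbalanced fluid is selected for all hopping ratios $\sqrt2<J/K\le2$, and the stripe for $J/K\ge4$. As $J/K\downarrow\sqrt2$, the ratio of inter-valley to intra-valley scattering length tends to 2.

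Laser assisted tunneling can thread an optical lattice with a large magnetic flux [1]. The lowest band may then have two degenerate minima, or valleys. Interactions decide whether bosons share the valleys and form a stripe, or select one of them. Both outcomes occur in Gross-Pitaevskii theory for spin-orbit coupled gases [2] and for flux ladders [3], where the single-valley state is called the biased ladder phase.

Less is known close to a Mott insulator. For the lattice of Ref. [1], Yao and Zhang [4] found by cluster mean field theory that the plane wave phase (PP), the stripe phase (SP) and the Mott state end at a common tricritical point, at $J/K=2$. A single-valley state appeared in their analysis only at weak coupling. Exact diagonalization at $J=K$ and larger flux gave two-valley condensates [5], and on a ladder the dilute gas shares the valleys as soon as they form [6]. In shaken lattices, by contrast, field theory predicts a point where Mott, ordinary and single-valley superfluid phases meet [7]. The standard criterion for a dilute gas compares two scattering amplitudes [8]. In two dimensions these agree to leading logarithmic order, so the choice is made by a subleading term [9]. The rigorous dilute-gas expansions of Refs. [10–12] concern a single band minimum.

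In this Letter, we show that the tricritical point splits in two. We prove the scattering criterion for this lattice in the thermodynamic limit, at the subleading order where it operates, and we determine its outcome analytically for every repulsion, including hard-core bosons. The proof compares the flux lattice, which has a sign problem, with a two-component gas that has none.

*Single particle properties.* The sites are ${\bf r}=(x,y)\in\mathbb Z^2$, and even and odd $x$ form sublattices $A$ and $B$. The hopping amplitude is $K$ along $\hat x$ and $Je^{\mp i\pi/4}$ along $\hat y$ on the two sublattices, which is gauge equivalent to the model of Ref. [4]. We set $\sqrt2J=1$ and $c=\sqrt2K/J$. For $J/K<\sqrt2$ the lower band has one minimum, with equal weight on $A$ and $B$.

For $J/K>\sqrt2$, which we assume unless stated otherwise, there are two minima at $(0,\pm q)$, where $\cos2q=c^2$. Measuring energy from the band bottom,

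$$h({\bf k})=2\cos q-\cos k_y-\sin k_y\,\sigma_z-c\cos k_x\,\sigma_x .\tag{1}$$

The spinors at the minima are $\chi_\pm=(\sqrt{1\pm\tau},\sqrt{1\mp\tau})$, with

$$\tau=\tan q,\qquad \tau^2=\frac{J^2-2K^2}{J^2+2K^2}.\tag{2}$$

Near either minimum the dispersion is $\alpha_xk_x^2+\alpha_yk_y^2+O(k^3)$, where $\alpha_x=c^2/(2\cos q)$ and $\alpha_y=\sin^2q/\cos q$. We write $\alpha=\sqrt{\alpha_x\alpha_y}=c\tau/\sqrt2$. The many-body Hamiltonian is $H=H_0+U\sum_{i<j}\delta_{{\bf r}_i{\bf r}_j}$, with $H_0=\sum_ih_i$ and $0<U\le\infty$.

*Mean-field phase diagram.* The splitting is already visible in the Landau expansion of the Gutzwiller energy on the infinite lattice. Just outside a Mott lobe, including its tip, the order parameter is $\varphi=\sum_\pm C_\pm\chi_\pm e^{\pm iqy}$. The quartic term is a positive multiple of the spatial average

$$\overline{|\varphi|^4}=(1+\tau^2)(|C_+|^4+|C_-|^4)+4(1-\tau^2)|C_+C_-|^2.\tag{3}$$

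This favors one valley for $\tau^2<1/3$, that is, for $\sqrt2<J/K<2$. Thus SP ends at the ratio reported in Ref. [4], but PP ends at $\sqrt2$. Nothing below relies on this approximation.

*Phase diagram beyond mean field.* The coefficients in Eq. (3) must be replaced by exact two-body amplitudes. Let $D$ restrict a two-particle wave function to ${\bf r}_1={\bf r}_2$. At fixed total momentum the result is a vector $(v_A,v_B)$, with norm $\|v\|^2=(|v_A|^2+|v_B|^2)/2$. The three symmetric valley states $\gamma=\pm,0$ have total momenta $(0,\pm2q)$ and $0$, and contact values

$$w_\pm=(1\pm\tau,1\mp\tau),\qquad w_0=\sqrt{2(1-\tau^2)}\,(1,1).$$

Let $G_\gamma(\lambda)$ be the matrix $D(h_1+h_2)^{-1}D^\dagger$ at these momenta, omitting the states in which both particles lie within $\lambda$ of a band minimum. Expanding about the minima gives

$$G_\gamma(\lambda)=\frac{\ln(1/\lambda)}{4\pi\alpha}|w_\gamma\rangle\langle w_\gamma|+G^{\rm reg}_\gamma+O(\lambda).\tag{4}$$

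Let $v_\gamma$ minimize $\langle v,(U^{-1}+G_\gamma^{\rm reg})v\rangle$ subject to $\langle w_\gamma,v\rangle=1$. It exists because, by Eq. (9) below, the form is positive on $w_\gamma^\perp$. Calling the minimum $\ell_\gamma/4\pi\alpha$, we have

$$(U^{-1}+G_\gamma^{\rm reg})v_\gamma=\frac{\ell_\gamma}{4\pi\alpha}w_\gamma.\tag{5}$$

Symmetry gives $\ell_+=\ell_-\equiv\ell_1$, and we put $\ell_2\equiv\ell_0$. The intra-valley and inter-valley scattering lengths are $a_j=e^{-\ell_j}$, and we define $\delta=\ln(a_2/a_1)$.

We probe the gas at chemical potential $\mu>0$ with the potential $-f$, where

$$f({\bf r})=\mu Y\left[\eta_z\frac{(-1)^x}{\tau}+\eta_x\frac{2\cos2qy}{\sqrt{1-\tau^2}}\right],\qquad Y=\frac1{|\ln\mu|}.$$

The pressure $p$ is minus the ground state energy per site of $H-\sum_i[\mu+f({\bf r}_i)]$, minimized over particle number. It may be any limit point along growing squares with open boundaries. Our result has three parts.

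**(I)** Fix $J/K>\sqrt2$, $U\in(0,\infty]$ and $\boldsymbol\eta=(\eta_x,0,\eta_z)$. As $\mu\downarrow0$,

$$p=p_*+\frac{\mu^2}{8\pi\alpha}\,[F(\boldsymbol\eta)+o(1)],\qquad F=\max_{|{\bf n}|=1}\Big[\boldsymbol\eta\cdot{\bf n}-\frac\delta2(1-n_z^2)\Big],\tag{6}$$

where $p_*\sim\mu^2/(16\pi\alpha Y)$ does not depend on $\boldsymbol\eta$.

**(II)** For every $U\in(0,\infty]$,

$$\delta>0.02\ \ \text{if }\sqrt2<J/K\le2,\qquad \delta<-0.1\ \ \text{if }J/K\ge4,\tag{7}$$

and $a_2/a_1\to2$ as $J/K\downarrow\sqrt2$.

**(III)** Equation (6), with the hard-core value of $\delta$, also governs particles or holes added to any Mott state, in the joint limit $U^{-1/2}\ll\mu\ll1$. Here $\mu$ is the rescaled distance from the first-order lobe edge, defined precisely below.

Since $p$ is convex in $\boldsymbol\eta$, Eq. (6) may be differentiated wherever $F$ is differentiable. The density $\rho\sim\mu/(8\pi\alpha Y)$ follows in the same way from Eq. (21). In terms of the maximizer ${\bf n}$ and the site density $\rho_{\bf r}$,

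$$\frac{\rho_A-\rho_B}{\rho_A+\rho_B}\to\tau n_z,\qquad \frac{\overline{2\rho_{\bf r}\cos2qy}}{\rho}\to\sqrt{1-\tau^2}\,n_x.\tag{8}$$

For $\delta>0$, an arbitrarily small $\eta_z$ produces the full imbalance $\pm\tau$, while $\eta_x$ alone produces only the linear response $n_x=\eta_x/\delta$. For $\delta<0$ the roles are exchanged, and an arbitrarily small $\eta_x$ produces the full stripe. For $J/K<\sqrt2$, the proof of (I) applies with one component and shows that a staggered potential of size $\mu Y$ induces no imbalance.

The fluid at the Mott boundary therefore changes character at least twice: at $J/K=\sqrt2$, and at a zero of $\delta$ strictly between 2 and 4.

*Scattering lengths.* We first prove (II). We may omit strips of half-width $\lambda$ in $k_y$ instead of discs. Rescaling momenta by $\lambda$ shows that this shifts $\ell_1$ and $\ell_2$ by the same constant, which we drop in this section.

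Give the particles momenta $(k_x,k_1)$ and $(-k_x,k_2)$. Let $e_{AA},e_{BB},e_{AB},e_{BA}$ be the diagonal elements of $h_1+h_2$, and put $e=e_{AA}+e_{BB}=e_{AB}+e_{BA}$. Each of $AA,BB$ is coupled to each of $AB,BA$ by $-c\cos k_x$. Eliminating the latter pair and averaging over $k_x$ gives

$$\langle v,Gv\rangle=\int\frac{dk}{4\pi}\left[\frac{|v_A-v_B|^2}{e}+\frac{|e_{BB}v_A+e_{AA}v_B|^2}{e\,e_{AA}e_{BB}}\Big(1-\frac{c^2e^2}{e_{AA}e_{BB}e_{AB}e_{BA}}\Big)^{-1/2}\right],\tag{9}$$

where $k\in(-\pi,\pi)$ is the relative momentum, with the strips omitted. We write $\omega=\tau^2/(1-\tau^2)$.

For equal valleys, $k_{1,2}=q\pm k$. With $z=1-\cos k$, we have $e_{AA,BB}=2\cos q\,[1+z\mp\tau(1-z)]$ and $e_{AB}e_{BA}=4\cos^2q\,(1+2z^2)$. Parametrizing the constraint by $\beta=\tau(v_A-v_B)$, we find

$$\ell_1=\min_\beta\left\{\lim_{\lambda\to0}\left[\ln\lambda+\int_\lambda^\pi\frac{\big(1-\frac{\beta z}{1+z}\big)^2dk}{\sqrt{2z(1+z\Gamma)}}\right]+\frac{\pi\beta^2}{\sqrt{24\omega}}+\frac{4\pi\alpha\|v\|^2}{U}\right\},\tag{10}$$

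$$\Gamma=\frac{(1+z)^2}{2\omega(1+2z^2)}+\frac{2z}{1+2z^2}+\frac{4\omega}{(1+z)^2}.$$

For opposite valleys, $k_{1,2}=\pm k$. With $t=1-\cos k/\cos q$, we have $e_{AA}=e_{BB}=2(1+t)\cos q$ and $e_{AB}e_{BA}=4\cos^2q\,(1-\tau^2+2t^2)$. The minimizer is parallel to $w_0$. Integrating the singular term $\tau/2|t|$ exactly gives

$$\ell_2=\ln(2\sin q)+\frac\tau2\int_0^\pi\Phi\,dk+\frac{2\pi\alpha}{(1-\tau^2)U},\qquad \Phi=\frac1{|t|}\left[\frac{\sqrt{1+2(1+\omega)t^2}}{1+t}-1\right].\tag{11}$$

If $\Gamma$ is replaced by a constant $(Z-1)/2$, the substitution $u^2=1+Z\tan^2(k/2)$ evaluates the limit in Eq. (10) as

$$\ln\frac4{\sqrt Z}-\frac{4j}3\beta+\frac29\Big(j+\frac{1-j}{\vartheta^2}\Big)\beta^2,\qquad j=\frac{\arctan\vartheta}{\vartheta},\quad\vartheta^2=\frac Z3-1.\tag{12}$$

(i) Let $\sqrt2<J/K\le2$, so that $\tau^2\le1/3$ and $\omega\le1/2$. Since $\|v\|^2\ge1/(1+\tau^2)\ge1/[2(1-\tau^2)]$, finite $U$ can only increase $\delta$. We therefore set $U=\infty$.

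At $\omega=1/2$, the inequality $\Gamma\le19/6$ is equivalent to $1+2z-27z^2+40z^3+32z^4\ge0$. This holds because $1+32z^4\ge11z^2$ and $2z+40z^3\ge17z^2$. Using $(1+z)^2\le\frac32(1+2z^2)$, we obtain $\Gamma\le5/3+3/(4\omega)$ for all $\omega\le1/2$. Equation (12) with $Z=13/3+3/(2\omega)$ then gives

$$\ell_1\ge\ln\frac4{\sqrt Z}-\frac{(2j/3)^2}{2j/9+\pi/\sqrt{24\omega}}\ge\ln\frac4{\sqrt Z}-0.222 .$$

Here the fraction increases with $\omega$, and at $\omega=1/2$ one has $\vartheta=\sqrt{13}/3$ and $j<0.7296$.

For $\ell_2$, use $2(1+\omega)\le3$ and $\sqrt u\le(1+u)/2$ to get $\Phi\le{\rm sgn}(t)(t-1)/(1+t)^2$. The two integrals needed are

$$\int_0^\pi\frac{1-t}{(1+t)^2}dk=\frac{\pi(1+\tau^2)}{(3-\tau^2)^{3/2}},\qquad \int_0^q\frac{1-t}{(1+t)^2}dk=\int_0^1\frac{\tau\,du}{\big(2-\sqrt{1+\tau^2(1-u^2)}\big)^2}.$$

The second integral divided by $\tau$ increases with $\tau$. At $\tau^2=1/3$ this ratio equals $\frac34[1+\sqrt2\arctan\frac{\sqrt6-\sqrt2}2]<1.257$. Hence

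$$\ell_2-\ln(2\sin q)\le\tau^2\left[1.257-\frac{\pi(1+\tau^2)}{2\tau(3-\tau^2)^{3/2}}\right]\le0.142,$$

since the subtracted term decreases with $\tau$ in this range and exceeds $0.833$ at its end. Finally, $Z\sin^2q=(13\omega/3+3/2)/(1+2\omega)\le11/6$. Therefore

$$\delta\ge\ln2-\tfrac12\ln\tfrac{11}6-0.364>0.02 .$$

(ii) Let $J/K\ge4$, so that $\tau^2\ge7/9$ and $\omega\ge7/2$. Take $\beta=0$. Then $\|v\|=1$, and the $U$-dependent term of Eq. (10) is smaller than that of Eq. (11), so we may again omit both. Since $\Gamma\ge1/(2\omega)+4\omega/9$, Eq. (12) gives $\ell_1<0.65$.

In Eq. (11), $2(1+\omega)\ge9$, and we bound $\Phi$ on four ranges:

- For $k<q$, an interval longer than $0.72$, we have $\Phi\ge1$.
- For $0<t<1/4$, an interval of $k$ shorter than $1/(4\tau)<0.29$, we have $\Phi\ge-1$.
- For $t\ge1/4$, we have $\Phi\ge0$.
- For $k\ge\pi/2$, where $1\le t\le1+\sqrt2$, we have $\Phi\ge(2t-1)/[t(1+t)]\ge0.46$.

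Thus $\int\Phi\,dk>1.15$ and $\ell_2>\ln(\sqrt7/2)+0.44\times1.15>0.78$, which gives $\delta<-0.1$.

(iii) As $\tau\to0$, the $U$-dependent terms vanish and $\Phi$ stays bounded, so $\ell_2=\ln2\tau+o(1)$. In Eq. (10), the diverging coefficient of $\beta^2$ forces $\beta\to0$. Since $\Gamma=[1+O(z+\omega^2)]/2\omega$, replacing $\Gamma$ by $1/2\omega$ causes an error $O(\tau)$. Equation (12) gives $\ell_1=\ln4\tau+o(1)$, so $\delta\to\ln2$.

*Reference gas.* We now prove (I). Constants $C$ may depend on $J/K$, $U$ and $\boldsymbol\eta$. Introduce the scales

$$L_1=\mu^{-1/2}Y^{-1},\quad L=\mu^{-1/2}Y^{-3},\quad \lambda_j=\kappa^j\mu^{1/2}Y^{-4},\quad b=\lfloor\kappa^{-20}/\lambda_0\rfloor,$$

where $\kappa=Y^{-s}$ and $s$ is a large constant fixed below.

The reference gas, denoted by primes, consists of spin-1/2 bosons on the coarse lattice $b\mathbb Z^2$. Its nearest-neighbor hopping amplitudes are $\alpha_{x,y}/b^2$, and $\min h'=0$. The on-site repulsion is $g_1/b^2$ for equal spins and $g_2/b^2$ for opposite spins. The potential $f$ is replaced by ${\bf B}\cdot\boldsymbol\sigma$, with ${\bf B}=\mu Y\boldsymbol\eta$. Each site carries the weight $b^2$ in norms and areas.

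The analogue of Eq. (4) is the scalar $[\ln(1/b\lambda)+c_0]/4\pi\alpha+O(b\lambda)$, with $c_0$ independent of $b$. We match the scattering lengths by choosing

$$4\pi\alpha/g_j=\ln b-c_0+\ell_j.\tag{13}$$

Then $g_1\sim8\pi\alpha Y$ and $g_2/g_1=1+2Y[\delta+o(1)]$.

We first need the leading order of the pressure, for any couplings of order $Y$, chemical potential $\nu\in[\mu/3,4\mu]$ and $|{\bf B}|\le\mu/4$. Uniformly in these parameters,

$$p'(\nu)=[1+o(1)]\max_{\bf n}\frac{(\nu+{\bf B}\cdot{\bf n})^2}{2g({\bf n})},\qquad g({\bf n})=g_1+\tfrac12(g_2-g_1)(1-n_z^2).\tag{14}$$

Coherent states give the lower bound. For the upper bound we use the cell method [10]. Remove the bond energies between square cells of area $\mathcal A\simeq Y^{7/8}/\mu$, and consider a cell with $m\le CY^{-1/8}$ particles. Let $P_0$ project all of them onto the constant mode. The interaction obeys

$$V'\ge(1-Y^{1/2})P_0V'P_0-Y^{-1/2}P_0^\perp V'P_0^\perp .$$

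The Cauchy-Schwarz inequality in the cell modes gives $b^{-2}\delta_{{\bf r}_i{\bf r}_j}\le C\ln(\mathcal A/b^2)(h_i'+1/\mathcal A)$. On the range of $P_0^\perp$ we have $H_0'\ge1/(C\mathcal A)$. The last term above is thus bounded by $CY^{1/2}m^2\ln(1/Y)H_0'=o(1)H_0'$. The one-body terms commute with $P_0$ and are $O(\mu m)=o(1/\mathcal A)$. Hence this sector has nonnegative energy.

On the range of $P_0$ we are left with a spin $S=m/2$. Lieb's bound [13] states that its ground state energy is at least the minimum over ${\bf n}$ obtained by the replacements ${\bf S}\to(S+1){\bf n}$ and $S_z^2\to(S+1)(S+\frac32)n_z^2-\frac12(S+1)$. The cell energy is therefore at least

$$\min_{\bf n}\Big[(1-Y^{1/2})\frac{g({\bf n})m^2}{2\mathcal A}-m(\nu+{\bf B}\cdot{\bf n})\Big]-C\mu .$$

This is positive for $m$ between $C_1Y^{-1/8}$ and $2C_1Y^{-1/8}$, if $C_1$ is large. Cells with more particles also have positive energy, as one sees by splitting the particles into groups of this size and dropping the repulsion between groups. Minimizing over $m$ proves Eq. (14).

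Convexity now supplies the next order. At $\nu=\mu$, multiply both $g_2-g_1$ and ${\bf B}$ by $t$, and call the resulting convex function $p'_t$. At $t=0$ the Hamiltonian is spin independent. By the Perron-Frobenius theorem its ground state energy is that of spinless bosons [14], and we define $p_*=p'_0$. Taking $T=\theta/Y$ with $\theta$ small, Eq. (14) gives

$$p'_1-p_*\le\frac{p_T'-p'_0}{T}=\frac{\mu^2}{8\pi\alpha}\Big[F+O(\theta)+\frac{o(1)}\theta\Big].$$

Conversely, restrict all spins to the direction ${\bf n}$ that attains $F$. This gives a spinless gas whose pressure $p^{\bf n}_t\le p'_t$ is convex in $t$, with $p_0^{\bf n}=p_*$. Therefore $p_1'-p_*\ge(p_0^{\bf n}-p_{-T}^{\bf n})/T$, and Eq. (14) evaluates this to the same expression. Letting $\mu\to0$ and then $\theta\to0$ proves Eq. (6) for the reference gas.

*Comparison of resolvents.* We next compare the two models for $N\le CY^{-7}$ bosons on the infinite lattice. We use the representation of the resolvent by contact charges, familiar from the theory of zero-range interactions [15]. The symbol $\epsilon$ denotes any quantity bounded by $Y^{-C}/\kappa$, with the exponent $C$ independent of $s$.

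Let $I$ send a reference plane wave with spin $\pm$ and $|{\bf k}|\le\lambda_3$ to the lower-band Bloch wave at ${\bf k}\pm(0,q)$, and annihilate the other plane waves. The Bloch spinors are chosen real and smooth. We use the same symbol for the $N$-fold tensor power, and set $P=II^\dagger$ and $P'=I^\dagger I$. Momenta in the flux lattice are measured from the minima.

Write $R=(H+\lambda_0^2)^{-1}$ and $R_0=(H_0+\lambda_0^2)^{-1}$. For $U=\infty$, $R$ vanishes outside the hard-core subspace. We claim that

$$\|R-IR'I^\dagger\|\le\epsilon/\lambda_0^2.\tag{15}$$

For a function $M$ of the momentum of particle 2, Cauchy-Schwarz gives $\|D_{12}M\|^2\le C\int|M|^2d^2k$. In both models it follows that

$$\|DR_0\|\le\frac C{\lambda_0},\qquad\|DR_0(1-P)\|\le\frac C{\lambda_3},\qquad\|D_{ij}R_0D_{kl}^\dagger\|\le\frac CY.\tag{16}$$

It also follows that $\|D_{12}\psi\|\le C\lambda\|\psi\|$ if particle 1 or 2 has momentum below $\lambda$, and that $\|D'_{12}e^{-th_2'}\|\le Ct^{-1/2}$.

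Take a normalized bosonic state $\phi=P'\phi$ and put $u'=R'\phi$. Define the charges $\xi_{ij}=gD'_{ij}u'$, where $g$ is $g_1$ or $g_2$ according to the spins. They are spin triplets, and $\|\xi_{ij}\|\le C/\lambda_0$. Let $\Pi$ restrict the total momentum of the pair, and the momentum of every other particle, to at most $\lambda_2$. Our first step is to show that

$$\|(1-\Pi)\xi_{12}\|\le\epsilon/\lambda_0.\tag{17}$$

With $S=(H_0'+V_{12}'+\lambda_1^2)^{-1}$, we have

$$u'=S\Big[\phi+(\lambda_1^2-\lambda_0^2)u'-\sum_{kl\ne12}V'_{kl}R'\phi\Big].$$

By the Feynman-Kac formula, the kernels of $S$ and $R'$ are nonnegative and dominated by the free ones. In particular $\|D'_{12}S\|\le C/\lambda_1$, which bounds the contribution of the first term to Eq. (17).

For the second term, $\Pi$ commutes with $S$ and $D'_{12}$. The kinetic energy bound gives $\|(1-\Pi)u'\|\le C/(\lambda_0\lambda_2)$. This term therefore also contributes at most $C/\lambda_1$.

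In the third term, one of the particles 1, 2 does not belong to $kl$, so its heat kernel commutes with $V'_{kl}$. Consequently

$$\|D'_{12}e^{-tH_0'}V'_{kl}e^{-t'H_0'}\|\le C[(t+t')\,t\,t']^{-1/2}.$$

Integration against $e^{-\lambda_1^2t-\lambda_0^2t'}$ gives $C\ln\kappa/\lambda_1$. Summing over pairs proves Eq. (17).

Now put $\bar\xi=\Pi\xi$ and $\bar u'=R_0'(\phi-\sum D_{ij}'^\dagger\bar\xi_{ij})$. Equations (16) and (17) imply

$$\|\bar u'-u'\|\le\epsilon/\lambda_0^2,\qquad\|D'_{ij}\bar u'-\bar\xi_{ij}/g\|\le\epsilon/\lambda_0.\tag{18}$$

Let $\hat v$ carry a reference charge to the flux lattice. In channel $\gamma$ it shifts the pair momentum by that of the channel and attaches the vector $v_\gamma$, and it acts by $I$ on the other particles. Define $\hat w$ in the same way with $w_\gamma$. On triplets $\hat v^\dagger\hat w=1$. Smoothness of the bands and spinors gives

$$R_0I=IR_0'[1+O(b\lambda_3)],\qquad DI=\hat wD'P'+O(\lambda_3^2).\tag{19}$$

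Our approximation to $RI\phi$ is

$$u=R_0\Big(I\phi-\sum_{i<j}D_{ij}^\dagger\hat v\bar\xi_{ij}\Big).$$

By Eq. (19) and its adjoint, $\|Pu-I\bar u'\|\le\epsilon\kappa^{-10}/\lambda_0^2$. Hence $D_{12}Pu=\hat wD'_{12}P'\bar u'+O(\epsilon/\lambda_0)$.

The remainder is $(1-P)u=-\sum u_{kl}$, where $u_{kl}=(1-P)R_0D_{kl}^\dagger\hat v\bar\xi_{kl}$ has norm at most $C/(\lambda_0\lambda_3)$. For $kl\ne12$, particle 1 or 2 has momentum below $\lambda_2$ in $u_{kl}$. Thus $\|D_{12}u_{kl}\|\le C\lambda_2/(\lambda_0\lambda_3)\le\epsilon/\lambda_0$. The same estimates hold for $(1-P')\bar u'$.

For $kl=12$ we use the matching of scattering lengths, in the form

$$[U^{-1}+D(1-P)R_0D^\dagger]\,\hat v\Pi=\hat w\,[g^{-1}+D'(1-P')R_0'D'^\dagger]\,\Pi+O(\epsilon).\tag{20}$$

To check this, set the pair momentum, the energy of the other particles and $\lambda_0$ to zero. This changes the integrals on both sides by $O(\lambda_2/\lambda_3+N\lambda_2^2/\lambda_3^2)$. By Eqs. (4), (5) and (13), each side then equals $w_\gamma[\ln(1/\lambda_3)+\ell_\gamma]/4\pi\alpha+O(b\lambda_3)$.

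Combining these estimates with Eq. (18), the defect in the contact condition is

$$d_{ij}\equiv D_{ij}u-\hat v\bar\xi_{ij}/U=\hat w(D'_{ij}\bar u'-\bar\xi_{ij}/g)+O(\epsilon/\lambda_0)=O(\epsilon/\lambda_0).$$

For finite $U$ we have $(H+\lambda_0^2)u=I\phi+U\sum D^\dagger_{ij}d_{ij}$. Since $\|URD^\dagger\|\le\sqrt U/\lambda_0$, it follows that $\|u-RI\phi\|\le\epsilon/\lambda_0^2$.

For $U=\infty$, let $u_0$ be the restriction of $u$ to configurations with coinciding particles, so that $\|u_0\|\le\epsilon/\lambda_0$. The hard-core vector $u-u_0-RI\phi$ is orthogonal to the charge terms. Its norm in the form $H_0+\lambda_0^2$ is therefore at most that of $u_0$. Since $\|H_0\|\le CN$, the same conclusion follows.

We have shown that $\|RI-IR'P'\|\le\epsilon/\lambda_0^2$. Together with $\|R(1-P)\|\le C/(\lambda_0\lambda_3)$, this proves Eq. (15).

*Thermodynamic limit.* For a square $\Omega$ of side $L$ and $\nu\in[\mu/3,3\mu]$, define the potential well

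$$W=\sum_i\big[4\mu\min\{1,{\rm dist}({\bf r}_i,\Omega)/L_1\}-\nu-f({\bf r}_i)\big].$$

Let $\mathcal E_N(\nu)$ be the bottom of the spectrum of $H+W$, and define $W'$ and $\mathcal E_N'$ likewise. For $N\le CY^{-7}$ we have $\|W\|\ll\lambda_0^2$. Moreover,

$$I^\dagger WI=P'W'P'+O(\epsilon\lambda_0^2).$$

Indeed, the non-oscillating parts of $(-1)^x$ and $2\cos2qy$ between the valley Bloch waves are $\tau\sigma_z$ and $\sqrt{1-\tau^2}\,\sigma_x$. The oscillating parts are small by summation by parts, because $0<4q<\pi$. Passing to the coarse lattice causes a relative error $O(b\lambda_3+b/L_1)$.

For $|E|\le\lambda_0^2/4$, the operator $X=\lambda_0^2+E-W$ lies between $\lambda_0^2/2$ and $3\lambda_0^2/2$. The inequality $H+W\ge E$ is equivalent to $\|X^{1/2}RX^{1/2}\|\le1$. By Eq. (15), this norm differs by $O(\epsilon)$ from $\|R'^{1/2}I^\dagger XIR'^{1/2}\|$, and hence from its reference counterpart.

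Raising $E$ by $\Delta$ multiplies either norm by at least $1+2\Delta/3\lambda_0^2$. Therefore $|\mathcal E_N-\mathcal E_N'|\le\epsilon\lambda_0^2$. We fix $s$ so large that this is $o(\mu)$. The estimate is uniform in the position of $\Omega$.

We pass to infinite volume with the IMS localization formula [16]. For a partition $\sum_a\theta_a^2=1$ varying on the scale $L_1$, it reads $\|h-\sum_a\theta_ah\theta_a\|\le C/L_1^2=C\mu Y^2$. We apply it to every particle and drop the repulsion between particles assigned to different regions. Let $E_N(\Omega,\nu)$ be the ground state energy of $N$ particles confined to $\Omega$. In either model:

(a) $-p(\nu)\ge(L-CL_1)^{-2}\inf_{\Omega,N}E_N(\Omega,\nu+C\mu Y^2)$, by localization to overlapping squares.

(b) $E_N(\Omega,\nu)\ge\mathcal E_N(\nu)\ge\min_ME_M(\Omega^+,\nu+C\mu Y^2)$, where $\Omega^+$ is $\Omega$ enlarged by $CL_1$. For the second inequality, localize inside and outside the well, and note that the outer particles have nonnegative energy.

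(c) $-p(\nu)\le(L+CL_1)^{-2}\sup_\Omega\min_NE_N(\Omega^+,\nu)$, by tiling with disjoint squares.

Only $N\le CY^{-7}$ matters. By (b), (c) and Eq. (14),

$$\mathcal E'_N(\nu)=\mathcal E_N'(\nu+\mu)+\mu N\ge\mu N-C\mu^2L^2/Y\qquad(\nu\le2\mu).$$

This exceeds $\mu$ for $N\ge N_1=CY^{-7}$. In the flux lattice, $E_N$ is then positive for $N_1\le N\le2N_1$, by (b) and the comparison of $\mathcal E_N$ with $\mathcal E'_N$. It is positive for all larger $N$ by splitting the particles into groups.

We now chain (a), (b), the comparison and (c), first in one direction and then in the other. The boundary layers cause a relative error $O(Y^2)$, and $\nu$ is shifted by $O(\mu Y^2)$. By Eq. (14) and convexity, each changes $p'$ by $O(\mu^2Y)$. Hence

$$p(\nu)=p'(\nu)+o(\mu^2),\qquad\mu/2\le\nu\le3\mu/2,\tag{21}$$

which completes the proof of (I).

*Mott lobes.* To prove (III), consider particles added to the Mott state of filling $\bar n$. Write the chemical potential of the Bose-Hubbard model as $U\bar n+(\bar n+1)(\mu-2\cos q)$, and apply the potential $-(\bar n+1)f$.

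The terms proportional to $U$ are $H_U=\frac U2\sum_{\bf r}(n_{\bf r}-\bar n)(n_{\bf r}-\bar n-1)$, up to a constant. On the kernel of $H_U$, the remaining terms equal $\bar n+1$ times the hard-core Hamiltonian of (I), up to a constant whose value per site does not depend on $\boldsymbol\eta$. This gives an upper bound on the energy.

For the lower bound, let $Q_{\bf r}$ project onto occupations other than $\bar n$ and $\bar n+1$. Each hopping or one-body term omitted by the restriction carries a factor $Q_{\bf r}$ on its left or right. Also $\sum_{\bf r}Q_{\bf r}(1+n_{\bf r})\le C_{\bar n}H_U/U$. By Cauchy-Schwarz, the omitted terms and $H_U$ together are at least $-C_{\bar n}/U$ per site.

What remains is the hard-core model with the sites where $Q_{\bf r}=1$ deleted. Deleting sites cannot lower its ground state energy. The pressure is therefore $\bar n+1$ times the hard-core one, up to the constant and an error $O(1/U)$. This error is $o(\mu^2)$ when $\mu\gg U^{-1/2}$.

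For holes, take the chemical potential $U(\bar n-1)-\bar n(\mu-2\cos q)$ and the potential $+\bar nf$. The same argument gives hard-core bosons with the prefactor $\bar n$ and the opposite flux, and a translation by one column restores the flux.

*Conclusion.* In the limits treated here, the plane wave and stripe fluids do not meet at the Mott boundary. An imbalanced fluid intervenes on an interval that contains $\sqrt2<J/K\le2$ for every repulsion. Its sublattice contrast, $\tau=[(J^2-2K^2)/(J^2+2K^2)]^{1/2}$, can be measured by site-resolved imaging.

The proof has three limitations. It identifies the phases through their response, with $\boldsymbol\eta\to0$ taken after $\mu\to0$, and does not establish condensation or long-range order at fixed $\mu$ and zero field. For $\bar n\ge1$ it covers the strong coupling window of (III), so at the lobe tip considered in Ref. [4] the splitting rests on the mean field argument of Eq. (3). Finally, we have not shown that the zero of $\delta$ between $J/K=2$ and 4 is unique.
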